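\documentclass[hidelinks,11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\tH}{\widetilde{\mathrm{H}}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
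\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Nonvanishing at infinite level]{The exact range of the cohomology of the moduli space of curves at infinite level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every genus $g\ge2$ and every prime $p$, we find all degrees in which the moduli spaces of smooth, compact type, and stable curves have mod $p$ cohomology at level $p^\infty$.
Reinecke proved vanishing above degree $4g-5$ for smooth curves and above degree $\floor{7g/2}-4$ in the other two cases.
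We show that both bounds are optimal and that every degree below them occurs, except degree $1$ for compact type and stable curves of genus $2$.
We also find the degrees in which the mod $p$ Betti numbers of the compact type tower grow linearly, and we treat pointed curves.
For smooth curves, the main step is to construct a class of degree $4g-5$ that comes from a finite $p$-group and survives in the tower.
For curves of compact type, we use chains of genus two curves and the Johnson homomorphism.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Fix a prime $p$ and an integer $g\ge2$.
Full symplectic level-$p^n$ structures on complex curves of genus $g$ give three towers of moduli stacks
\[ \cM_g[p^n]\subset\cM^{\cc}_g[p^n]\subset\overline{\cM_g}[p^n]. \]
They lie over the stacks of smooth curves, curves of compact type, and stable curves; the last one parametrizes pre-level-$p^n$ curves with full level structure, as in \cite[\S~5]{Rei}.
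For any of these towers we write
\[ \tH^i(\cM,\F_p)=\colim_n\Hh^i_{\text{\'et}}(\cM[p^n],\F_p). \]
This is the mod $p$ completed cohomology in the sense of \cite{CE}.
Using perfectoid Siegel varieties, Reinecke bounded the degrees in which it can be nonzero.

\begin{thm}[{\cite[\S~1]{Rei}}]\label{thm:Reinecke}
Let $g\ge2$ and let $p$ be a prime.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\tH^i(\cM_g,\F_p)=0$ for $i>4g-5$.
\item $\tH^i(\cM^{\cc}_g,\cF)=0$ for $i>\floor{7g/2}-4$ and every constructible $\F_p$-sheaf $\cF$ on $\cM^{\cc}_g$.
\item Restriction $\tH^i(\overline{\cM_g},\F_p)\to\tH^i(\cM^{\cc}_g,\F_p)$ is an isomorphism for all $i$.
\end{enumerate}
\end{thm}

This leaves open whether the bounds can be lowered and whether other degrees vanish as well.
Nonvanishing results at finite level, such as the theorem of Fullarton--Putman \cite{FP} that $\Hh^{4g-5}(\cM_g[p^n],\Q)\neq0$ for $n\ge1$, do not decide this, because classes can die in the tower.
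For instance, $\cM^{\cc}_g$ has rational cohomology in degree $4g-6$ (see \cite[Thm.~1.5]{Bra} and the references there), which is beyond the bound in (ii) once $g\ge5$.
In this paper we determine exactly which of the groups $\tH^i(\cM,\F_p)$ vanish.

\subsection*{Our results}

\begin{mainthm}\label{thm:A}
Let $g\ge2$ and let $p$ be a prime.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\tH^i(\cM_g,\F_p)\ne0$ if and only if $0\le i\le4g-5$.
\item $\tH^i(\cM^{\cc}_g,\F_p)\ne0$ if and only if $0\le i\le\floor{7g/2}-4$ and $(g,i)\ne(2,1)$.
\item $\tH^i(\overline{\cM_g},\F_p)\ne0$ if and only if $0\le i\le\floor{7g/2}-4$ and $(g,i)\ne(2,1)$.
\end{enumerate}
\end{mainthm}

The vanishing in high degrees is Theorem~\ref{thm:Reinecke}, which we use and do not reprove.
The exception in genus $2$ comes from the congruence subgroup property of $\Sp_4(\Z)$.
Our contribution is the nonvanishing in all remaining degrees.

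For curves of compact type, the cohomology near the upper bound grows as fast as the degree of the covering allows.

\begin{mainthm}\label{thm:B}
Let $g\ge2$ and let $p$ be a prime. The limit
\[ \lim_{n\to\infty}\frac{\dim\Hh^i(\cM^{\cc}_g[p^n],\F_p)}{\lvert\Sp_{2g}(\Z/p^n)\rvert} \]
is positive if $\ceil{5g/2}-2\le i\le\floor{7g/2}-4$, and is zero otherwise.
\end{mainthm}

Our arguments also apply to curves with $m$ marked points, with level structures pulled back from the unpointed spaces.

\begin{mainthm}\label{thm:C}
Let $m\ge1$ and let $p$ be a prime.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For $g\ge2$, we have $\tH^i(\cM_{g,m},\F_p)\ne0$ if and only if $0\le i\le4g-4+m$.
\item For $g\ge3$, we have $\tH^i(\cM^{\cc}_{g,m},\F_p)\ne0$ if and only if $0\le i\le\floor{7g/2}-4+2m$.
\end{enumerate}
\end{mainthm}

\begin{rem}
The proof of Theorem~\ref{thm:A}(i) uses a d\'evissage that is only available with $p$-torsion coefficients.
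It gives neither the size of the groups nor nonvanishing with $\Q_p$-coefficients.
\end{rem}

\subsection*{Strategy of the proof of Theorem~\ref{thm:A}}
Part (i) has three steps.
\begin{enumerate}
\item \emph{Reduction to a single class.}
The mod $p$ cohomology of a pro-$p$ group has no gaps \cite[I.4.1]{Ser}.
In \S~\ref{sect:p-groups} we adapt this classical argument: a class of degree $d$ that comes from a $p$-group and survives in the tower forces nonvanishing in all degrees up to $d$.
The class need only be defined on some $p$-cover.
\item \emph{Construction of the class.}
Mess \cite{Mes} bounded cohomological dimensions from below by means of subgroups built from unit tangent bundles; see also \cite{BBM}.
We use such a subgroup of the mapping class group.
It is an extension of $g$ congruence subgroups of $\SL_2(\Z)$ by a subgroup of the Torelli group of dimension $3g-5$.
Each of the $g$ factors adds one more degree, because its closure in the outer automorphism group of a free pro-$p$ group is larger than its closure in $\SL_2(\Z_p)$.
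This is carried out abstractly in \S~\ref{sect:genus-one}.
\item \emph{Control of the pro-$p$ closure.}
In \S~\ref{sect:Mess} we show that the Torelli part of Mess's subgroup keeps all of its cohomology when it is closed up in the outer automorphism group of the pro-$p$ surface group.
\end{enumerate}
For part (ii), we consider in \S~\ref{sect:chains} the closed stratum of chains of genus $2$ curves, which attains the defect of semi-smallness computed in \cite[\S~6.1]{Rei}.
We push classes forward from this stratum and multiply them by classes of degree one that come from the Johnson homomorphism.
The products are detected by restricting back to the stratum and integrating over the fibers of the Torelli map.
The use of a self-intersection in this way is modeled on the intersection forms of de Cataldo--Migliorini \cite{dCM}; compare also the blowup in \cite[Ex.~3.9]{Rei}.
Part (iii) follows from part (ii) and Theorem~\ref{thm:Reinecke}(iii).

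\subsection*{Notation}
For $n\ge2$, the spaces $\cM_g[p^n]$, $\cM^{\cc}_g[p^n]$ and the Siegel spaces $\cA_g[p^n]$ are smooth connected varieties, and we identify their \'etale cohomology with singular cohomology.
We write $\tH^i$ for the colimit of $\Hh^i$ along any tower of spaces or groups.
Let $\Sigma_g$ be the closed oriented surface of genus $g$, $\pi_g$ its fundamental group, and $\Gamma_g$ its mapping class group.
Then $\cM_g[p^n]$ is a classifying space for the level subgroup $\Gamma_g[p^n]$.

The pro-$p$ completion of a group $E$ is denoted by $\widehat E$, and cohomology of profinite groups is continuous.
We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:aut} If $E$ is finitely generated, then $\Aut(\widehat E)$ and $\Out(\widehat E)$ are profinite, and the elements acting trivially on $\Hh_1(E,\F_p)$ form open pro-$p$ subgroups \cite[Ch.~5]{DDMS}.
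\item\label{F:cont} If $E$ is a closed subgroup of a profinite group, then $\Hh^i(E,\F_p)=\colim_V\Hh^i(V,\F_p)$, where $V$ runs over the open subgroups containing $E$ \cite[I.2.2]{Ser}.
\item\label{F:surf} If $E$ is a finitely generated free group or $E=\pi_h$ with $h\ge1$, then $\Hh^*(\widehat E,\F_p)\to\Hh^*(E,\F_p)$ is an isomorphism. If in addition $E$ is nonabelian, then $\widehat E$ has trivial center. See \cite[I.4]{Ser} and \cite{And}.
\end{enumerate}

\section{Nonvanishing from \texorpdfstring{$p$}{p}-groups}\label{sect:p-groups}

\begin{lem}\label{lem:devissage}
Let $X=(X_n)$ be a tower of connected spaces, and let $L$ be a local system of finite abelian $p$-groups on some $X_n$ whose monodromy group is a $p$-group.
If $\tH^i(X,L)\ne0$, then $\tH^i(X,\F_p)\ne0$.
\end{lem}
\begin{proof}
The local system $L$ is an iterated extension of constant systems $\F_p$, and $\tH^i(X,-)$ is exact in the middle.
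\end{proof}

\begin{sit}\label{sit:group}
Let $\Gamma$ be a finitely generated group with a homomorphism to $\Sp_{2g}(\Z)$ that is trivial modulo $p$, and put $\cG=\widehat\Gamma$.
For a subgroup $E\subseteq\Gamma$, let $E[p^n]$ be the kernel of $E\to\Sp_{2g}(\Z/p^n)$ and let $\overline E$ be the closure of the image of $E$ in $\cG$.
For an open subgroup $V\subseteq\cG$, let $\Gamma_V$ be its preimage in $\Gamma$.
Put $\tH^i(\Gamma,-)=\colim_n\Hh^i(\Gamma[p^n],-)$.
\end{sit}

\begin{prop}\label{prop:no-gaps}
In Situation~\ref{sit:group}, suppose that there are an open subgroup $V\subseteq\cG$ and a class $x\in\Hh^d(V,\F_p)$ whose pullback to $\Gamma_V[p^n]$ is nonzero for every $n$.
Then $\tH^i(\Gamma,\F_p)\ne0$ for $0\le i\le d$.
\end{prop}
\begin{proof}
Let $L_d$ be the module of functions $\cG/V\to\F_p$.
By Shapiro's lemma, there is a class $x_d\in\Hh^d(\cG,L_d)$ from which $x$ is obtained by restricting to $V$ and evaluating at the trivial coset.
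Hence $x_d$ has nonzero image in $\tH^d(\Gamma,L_d)$.
Both $L_d$ and $x_d$ are inflated from some finite quotient $Q$ of $\cG$, and from now on we regard them as defined over the $p$-group $Q$.

For $i=d,\dotsc,1$ in turn, embed $L_i$ into a finite free $\F_p[Q]$-module and let $L_{i-1}$ be the cokernel.
The connecting map $\Hh^{i-1}(Q,L_{i-1})\to\Hh^i(Q,L_i)$ is surjective, so we can choose a preimage $x_{i-1}$ of $x_i$.
Connecting maps commute with pullback to $\Gamma[p^n]$.
Thus every $x_i$ has nonzero image in $\tH^i(\Gamma,L_i)$, and Lemma~\ref{lem:devissage} applies.
\end{proof}

\begin{defn}
A group $E$ is \emph{good of dimension $d$} if $\Hh^*(\widehat E,\F_p)\to\Hh^*(E,\F_p)$ is an isomorphism of finite-dimensional graded vector spaces whose top nonzero degree is $d$.
\end{defn}

The next lemma is the pro-$p$ form of an exercise of Serre \cite[I.2.6]{Ser}.

\begin{lem}\label{lem:good}
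Let $1\to E'\to E\to E''\to1$ be exact, with $E'$ and $E''$ good of dimensions $d'$ and $d''$.
If $\widehat{E'}\to\widehat E$ is injective, then $E$ is good of dimension $d'+d''$.
\end{lem}
\begin{proof}
Completion is right exact, so the completed sequence is exact, and we can compare the two Hochschild--Serre spectral sequences.
Each $\Hh^q(E',\F_p)$ is a finite module over the pro-$p$ group $\widehat{E''}$, hence an iterated extension of trivial modules.
So the second pages agree, are finite-dimensional, and are concentrated in $[0,d'']\times[0,d']$.
The corner term $\Hh^{d''}(E'',\Hh^{d'}(E',\F_p))$ survives, and it surjects onto $\Hh^{d''}(E'',\F_p)\ne0$.
\end{proof}

\section{Nonvanishing from genus one monodromy}\label{sect:genus-one}

\subsection{The pro-\texorpdfstring{$p$}{p} closure of the modular group}
Let $F$ be the free group on $a,b$.
By Nielsen's theorem, $\Out(F)=\GL_2(\Z)$.
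Let $B$ be the kernel of $\SL_2(\Z)\to\SL_2(\F_p)$, and let $\cB$ be its closure in $\Out(\widehat F)$.
This is a pro-$p$ group by \ref{F:aut}.
It has been studied in much greater depth by Nakamura \cite{Nak} and Hoshi--Iijima \cite{HI}.
We need only the following fact, for which we give a direct proof and claim no novelty.

\begin{lem}\label{lem:beta}
The kernel of $\cB\to\SL_2(\Z_p)$ contains an element $\beta$ of infinite order.
\end{lem}
\begin{proof}
By Fricke's trace identities, the trace of any word in two matrices $a,b\in\SL_2$ is a universal integral polynomial in the traces $x,y,z$ of $a,b,ab$.
This defines an action of $\Out(F)$ on $R=\Z[x,y,z]$, which preserves the ideal $\fm=(x-2,y-2,z-2)$.

We first show that the action on $R'=R/(p^s,\fm^k)$ is continuous for the topology induced by $\Out(\widehat F)$.
The ring $R''=R'[\xi]/(\xi^2-z\xi+1)$ is finite and local with residue field $\F_p$, and it contains $R'$.
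Define $\rho\colon F\to\SL_2(R'')$ by
\[ \rho(a)=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad\rho(b)=\begin{pmatrix}0&\xi\\-\xi^{-1}&y\end{pmatrix}. \]
The traces of $\rho(a),\rho(b),\rho(ab)$ are $x,y,z$.
Over the residue field, $\rho(a)$ is unipotent and $\rho(b)=\rho(a)^{-1}$.
So the image of $\rho$ is a $p$-group, and $\rho$ factors through a finite characteristic quotient of $\widehat F$.
An automorphism that is inner on this quotient preserves the character of $\rho$, and therefore fixes $x,y,z\in R'$.
This proves continuity.
It follows that $\cB$ acts continuously on $R_k=\Z_p\otimes R/\fm^k$ for every $k$.

Suppose that the kernel of $\cB\to\SL_2(\Z_p)$ is a torsion group.
The image of $\cB$ in $\SL_2(\Z_p)\times\GL(R_k)$ is a compact $p$-adic Lie group.
Its first projection has open image and torsion kernel, so it identifies the Lie algebra with $\mathfrak{sl}_2(\Q_p)$.
Consider the automorphism $\varphi\colon a\mapsto aba,\ b\mapsto ab$, whose matrix is $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
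The logarithm of a suitable power of $\varphi$ is a semisimple element of $\mathfrak{sl}_2(\Q_p)$, so it acts semisimply in every finite-dimensional representation.
Hence $\varphi$ acts semisimply on $\Q\otimes R/\fm^k$ for all $k$.

Over $\C$, we can therefore lift an eigenbasis of $\fm/\fm^2$ step by step to eigenvectors in the $\fm$-adic completion.
These are formal coordinates at $(2,2,2)$ in which $\varphi$ is linear.
In particular, the trace of the Jacobian of $\varphi$ is constant along any formal curve of fixed points through $(2,2,2)$.
But $\varphi$ is the map
\[ (x,y,z)\longmapsto(xz-y,\ z,\ xz^2-yz-x). \]
It fixes the curve $y=z=x/(x-1)$ pointwise, and along this curve the trace of its Jacobian is $z+2xz-y=2x^2/(x-1)$.
This is not constant, a contradiction.
\end{proof}

\subsection{A criterion for nonvanishing}

\begin{thm}\label{thm:criterion}
In Situation~\ref{sit:group}, let $P\subseteq\Gamma$ be a subgroup with an exact sequence $1\to I\to P\to B^g\to1$ such that:
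\begin{enumerate}[label={\upshape(\alph*)}]
\item $P\to\Sp_{2g}(\Z)$ is the composite of $P\to B^g$ and the block diagonal embedding;
\item $P\to B^g\to\cB^g$ factors through a continuous homomorphism $\theta\colon\overline P\to\cB^g$;
\item $I$ is good of dimension $d$, and $\widehat I\to\cG$ is injective.
\end{enumerate}
Then $\tH^i(\Gamma,\F_p)\ne0$ for $0\le i\le d+g$.
\end{thm}
\begin{proof}
Put $D=\overline P/\overline I$, so that $\theta$ descends to $D$.
Let $D_j\subseteq D$ be the closure of the image of the $j$-th factor of $B^g$.
The $D_j$ commute with each other, and $\theta$ maps $D_j$ onto the $j$-th factor of $\cB^g$.
Choose $\beta_j\in D_j$ lifting the element $\beta$ of Lemma~\ref{lem:beta} in that factor.
The closed subgroup $Z\subseteq D$ generated by $\beta_1,\dotsc,\beta_g$ is isomorphic to $\Z_p^g$.

For a closed subgroup $D'\subseteq D$, let $\overline P_{D'}$ be its preimage in $\overline P$.
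By (c) we have $\overline I=\widehat I$.
Since $D$ is pro-$p$, there is a $D$-invariant surjection $\Hh^d(\overline I,\F_p)\to\F_p$.
Composing it with the edge map of the Hochschild--Serre spectral sequence gives
\[ \textstyle\int\colon\Hh^{d+g}(\overline P_{D'},\F_p)\longrightarrow\Hh^g\bigl(D',\Hh^d(\overline I,\F_p)\bigr)\longrightarrow\Hh^g(D',\F_p). \]
Because $\Hh^*(\overline I,\F_p)=\Hh^*(I,\F_p)$, there is such a map for every subgroup of $P$ containing $I$ as well, and all these maps commute with pullback.
For $D'=Z$ both arrows are surjective, since $Z$ has cohomological dimension $g$.

By \ref{F:cont}, there are an open subgroup $\cB'\subseteq\cB$ containing $\beta$ and a continuous homomorphism $\eta\colon\cB'\to\F_p$ with $\eta(\beta)=1$.
Let $y=\theta^*(\eta\times\dotsb\times\eta)$.
This is a class of degree $g$ on the open subgroup $\theta^{-1}((\cB')^g)$ of $D$, which contains $Z$.
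Choose $x\in\Hh^{d+g}(\overline P_Z,\F_p)$ with $\int x=y|_Z$.
By \ref{F:cont}, $x$ extends to an open subgroup $V\subseteq\cG$ containing $\overline P_Z$; we keep the name $x$ for the extension.
Now $\int x$ and $y$ are both defined on open subgroups of $D$ containing $Z$, and they agree on $Z$.
By \ref{F:cont} once more, there is an open subgroup $D'\subseteq\theta^{-1}((\cB')^g)$ containing $Z$ such that $\overline P_{D'}\subseteq V$ and
\begin{equation}\label{eq:integral}
\textstyle\int x=y\quad\text{in }\Hh^g(D',\F_p).
\end{equation}

Fix $n$.
Let $D'_j$ consist of the elements of $D_j\cap D'$ whose image under $\theta$ is trivial in $\SL_2(\Z/p^n)^g$.
This is an open subgroup of $D_j$.
It contains $\beta_j$, because $\beta$ is trivial in $\SL_2(\Z_p)$.
Its preimage $B_j\subseteq B$ has dense image in $D'_j$, so $\eta$ is nonzero on $B_j$.
By the K\"unneth formula, $y$ is nonzero on $B_1\times\dotsb\times B_g$.
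Let $P'\subseteq P$ be the preimage of this product.
By \eqref{eq:integral}, the pullback of $x$ to $P'$ is nonzero.
Since $P'\subseteq\Gamma_V[p^n]$ by (a), the class $x$ satisfies the hypothesis of Proposition~\ref{prop:no-gaps}.
\end{proof}

\section{Subgroups of mapping class groups}\label{sect:Mess}

Give $\Gamma_h$ the topology induced by $\Out(\widehat\pi_h)$.
This is the $p$-congruence topology; see \cite{Bog,Wil} for its general theory.
The groups in the following statement come from Mess's construction \cite{Mes}.

\begin{prop}\label{prop:Mess}
For $g\ge2$ there is a subgroup $P_g\subseteq\Gamma_g[p]$ with an exact sequence $1\to I_g\to P_g\to B^g\to1$ such that:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $P_g$ acts on $\Hh_1(\Sigma_g,\Z)$ block diagonally through $B^g$, in a suitable symplectic basis;
\item $P_g\to\cB^g$ is continuous;
\item $I_g$ is good of dimension $3g-5$, and $\widehat I_g\to\Out(\widehat\pi_g)$ is injective.
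\end{enumerate}
\end{prop}
\begin{proof}
\emph{Construction.}
For $h\ge1$, cut $\Sigma_{h+1}$ along a curve $c$ into a one-holed surface $\Sigma^\circ_h$ of genus $h$ and a one-holed torus $T$.
Let $S\subseteq\Gamma_{h+1}$ be the image of $\Mod(\Sigma_h^\circ)\times\Mod(T)$, where the boundaries are fixed pointwise.
The only relation imposed by gluing is that the two boundary twists become the same Dehn twist $T_c$ \cite[Thm.~3.18]{FM}.
Capping both pieces with discs therefore gives an exact sequence
\[ 1\to K\to S\to\Gamma_h\times\SL_2(\Z)\to1. \]
For $h=1$ we have $K=\langle T_c\rangle\simeq\Z$.
For $h\ge2$, $K$ is the disc-pushing subgroup of $\Mod(\Sigma_h^\circ)$, a central extension of $\pi_h$ by $\langle T_c\rangle$ \cite[\S~4.2.5]{FM}.
Put $P_1=B$ and $I_1=1$, and let $P_{h+1}$ and $I_{h+1}$ be the preimages in $S$ of $P_h\times B$ and $I_h\times1$.
The group $S$ acts on $\Hh_1(\Sigma_{h+1})=\Hh_1(\Sigma_h)\oplus\Hh_1(T)$ through $\Gamma_h\times\SL_2(\Z)$, which gives (i).

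Take a base point on $c$.
Then $\pi_{h+1}$ is the amalgam of $A=\pi_1(\Sigma_h^\circ)$, which is free on $a_1,b_1,\dotsc,a_h,b_h$, and of $\pi_1(T)=F$ along $c=\prod[a_i,b_i]=[a,b]^{-1}$.
The group $\Mod(\Sigma_h^\circ)\times\Mod(T)$ acts on $\pi_{h+1}$ and preserves $A$ and $F$.
We will test automorphisms against two kinds of homomorphisms.
\begin{itemize}
\item Let $\delta\colon\pi_{h+1}\to F$ be the identity on $F$, send $a_1\mapsto b$ and $b_1\mapsto a$, and kill the other generators. Note that $\delta(A)=F$.
\item For $u\in\pi_h$, let $\varepsilon_u\colon\pi_{h+1}\to\pi_h$ be the quotient map on $A$ and send $a\mapsto u$ and $b\mapsto1$.
\end{itemize}

\emph{Proof of (ii).}
Let $\varphi\in\Mod(\Sigma_h^\circ)\times\Mod(T)$.
Fix finite characteristic quotients of $\widehat\pi_h$ and $\widehat F$.
The maps to these quotients induced by $\varepsilon_1$ and $\delta$ factor through a finite characteristic quotient of $\widehat\pi_{h+1}$.
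Suppose that $\varphi$ is inner on the latter.
Since $\varepsilon_1$ is surjective and equivariant, $\varphi$ induces an inner automorphism of the chosen quotient of $\widehat\pi_h$.
Since $\varphi|_F=\delta\circ\varphi|_F$, it also induces an inner automorphism of the chosen quotient of $\widehat F$.
Thus $S\to\Gamma_h$ and the second projection $S\to\SL_2(\Z)\subset\Out(\widehat F)$ are continuous.
For $h=1$, the first projection $S\to\SL_2(\Z)\subset\Out(\widehat F)$ is continuous too, by symmetry.
Now (ii) follows by induction.

\emph{Proof of (iii).}
The group $K\subset\Mod(\Sigma_h^\circ)$ acts trivially on $\Hh_1(\Sigma_{h+1})$, so $\widehat K$ acts on $\widehat\pi_{h+1}$ by \ref{F:aut}.
This action fixes $F$ pointwise.

Let $t\in\Z_p$, and suppose that $T_c^t$ acts as conjugation by $v\in\widehat\pi_{h+1}$.
Then $\delta(v)$ centralizes $F$, so $\delta(v)=1$ by \ref{F:surf}.
On $A$, the element $T_c^t$ acts as conjugation by $c^{\pm t}$.
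Hence $\delta(c)^t$ centralizes $\delta(A)=F$, and so $[a,b]^t=1$.
Free pro-$p$ groups are torsion-free, so $t=0$.

Now let $h\ge2$, and suppose that $w\in\widehat K$ acts as conjugation by $v$.
Let $\gamma\in\widehat\pi_h$ be the image of $w$.
Pushing a disc around a loop induces conjugation by that loop on $\pi_h$.
By continuity,
\[ \varepsilon_u(w(\alpha))=\gamma\,\varepsilon_u(\alpha)\,\gamma^{-1}\qquad(\alpha\in A,\ u\in\pi_h). \]
As $\widehat\pi_h$ has trivial center, this forces $\varepsilon_u(v)=\gamma$.
Applying $\varepsilon_u$ to $w(a)=a$ gives $\gamma u\gamma^{-1}=u$ for all $u\in\pi_h$, so $\gamma=1$.
By right exactness of completion, $w=T_c^t$ for some $t\in\Z_p$, and hence $w=1$.

We have shown that $\Z_p\to\widehat K$ and $\widehat K\to\Out(\widehat\pi_{h+1})$ are injective for all $h\ge1$.
By \ref{F:surf} and Lemma~\ref{lem:good}, $K$ is good of dimension $1$ if $h=1$ and of dimension $3$ if $h\ge2$.

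Finally, consider $1\to K\to I_{h+1}\to I_h\to1$, and assume inductively that $\widehat I_h\to\Out(\widehat\pi_h)$ is injective.
Since $S\to\Gamma_h$ is continuous, an element in the kernel of $\widehat I_{h+1}\to\Out(\widehat\pi_{h+1})$ has trivial image in $\widehat I_h$.
It thus comes from $\widehat K$, and is trivial.
Moreover, $\widehat K\to\widehat I_{h+1}$ is injective, so Lemma~\ref{lem:good} applies at each step.
It shows that $I_g$ is good of dimension $1+3(g-2)=3g-5$.
\end{proof}

\section{Chains of genus two curves}\label{sect:chains}

In this section $n\ge2$ and $X_n=\cM^{\cc}_g[p^n]$.

\subsection{Abelian varieties of dimension one and two}
The space $\cA_h[p^n]$ is a classifying space for the principal congruence subgroup $\Sp_{2h}(\Z)[p^n]$, which has cohomological dimension $h^2$ \cite{BS}.
For $h=1,2$ its Euler characteristic is negative, because $\chi(\SL_2(\Z))=-1/12$ and $\chi(\Sp_4(\Z))=-1/1440$ \cite{Hard}.
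Finite-index subgroups of $\Sp_4(\Z)$ are congruence subgroups and have finite abelianization \cite{BMS}.
We also need Deligne's theorem \cite{Del}: in the central extension of $\Sp_4(\Z)$ by $\Z$ induced by the universal cover of $\Sp_4(\R)$, every subgroup of finite index contains $2\Z$.

Put $\tH_q(\cA_h)=\varprojlim_n\Hh_q(\cA_h[p^n],\Z_p)$.
The results just quoted have the following consequences.

\begin{lem}\label{lem:Siegel}
\leavevmode
\begin{enumerate}[label={\upshape(\roman*)}]
\item For $n'\gg n$, the map $\Hh_1(\cA_2[p^{n'}],\Z_p)\to\Hh_1(\cA_2[p^n],\Z_p)$ is zero. In particular, $\tH^1(\cA_2,\F_p)=0$.
\item If $h=1$ and $q\in\{0,1\}$, or $h=2$ and $q\in\{0,2,3\}$, there is a continuous surjection $\tH_q(\cA_h)\to\Z_p$.
\end{enumerate}
\end{lem}
\begin{proof}
(i).
The map from $\Sp_4(\Z)[p^n]$ to the finite $p$-group $\Hh_1(\cA_2[p^n],\Z_p)$ kills $\Sp_4(\Z)[p^{n'}M]$ for some $n'\ge n$ and some $M$ prime to $p$.
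Its restriction to $\Sp_4(\Z)[p^{n'}]$ thus factors through $\Sp_4(\Z/M)$.
That group is generated by transvections, whose orders are prime to $p$, so the restriction is zero.

(ii).
It suffices to find a nonzero continuous homomorphism to $\Z_p$.
The case $q=0$ is clear.

For $q=2$, let $\lambda\in\Hh^2(\Sp_4(\Z),\Z)$ be the class of the central extension above, and suppose that $\lambda$ vanishes on $\tH_2(\cA_2)$.
By compactness, $\lambda$ vanishes modulo $p^2$ on $\Hh_2(\cA_2[p^n],\Z_p)$ for some $n$.
At that level, its reduction modulo $p^2$ lies in $\Ext_{\Z_p}(\Hh_1(\cA_2[p^n],\Z_p),\Z/p^2)$, so by (i) it becomes zero at a higher level.
The resulting splitting gives a finite-index subgroup of the central extension that meets $\Z$ in $p^2\Z$.
This contradicts Deligne's theorem.

For odd $q$, let $G$ be the kernel of $\Sp_{2h}(\Z_p)\to\Sp_{2h}(\Z/p^2)$.
It is a uniform pro-$p$ group, so $\Lambda=\Z_p[[G]]$ is a left and right noetherian domain \cite[Ch.~7]{DDMS}.
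A finite CW model of $\cA_h[p^2]$ yields a finite complex of finite free $\Lambda$-modules with homology $\tH_*(\cA_h)$ and Euler characteristic $\chi(\cA_h[p^2])<0$.
Hence $\tH_q(\cA_h)$ has positive rank for some odd $q\le h^2$.
For $h=1$ this means $q=1$, and for $h=2$ it means $q=3$ by (i).
A finitely generated module of positive rank has a nonzero $\Lambda$-linear map to $\Lambda$, which is automatically continuous.
Compose it with a suitable coefficient of the group ring of a finite quotient of $G$.
\end{proof}

\subsection{The stratum}
For the rest of this section, let $g\ge3$ and put
\[ k=\floor{g/2},\qquad l=\ceil{g/2},\qquad r=k-1. \]
Let $g_1=\dotsb=g_k=2$, and let $g_l=1$ if $g$ is odd.
Let $W_n$ be the product over $1\le j\le l$ of the moduli spaces of stable pointed curves of compact type of genus $g_j$ with level-$p^n$ structure, where the $j$-th curve carries a point $x_j^-$ if $j>1$ and a point $x_j^+$ if $j<l$.
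Gluing $x_j^+$ to $x_{j+1}^-$ and taking the direct sum of the level structures defines a map $\iota$.
Taking Jacobians defines a proper map $f$:
\[ X_n\xleftarrow{\ \iota\ }W_n\xrightarrow{\ f\ }Y_n=\prod_{j=1}^l\cA_{g_j}[p^n]. \]
All three varieties are smooth and connected, and $\dim Y_n=\floor{3g/2}$.

Fix smooth curves $C_j$ of genus $g_j$ with symplectic bases of their integral homology.
They define compatible points of the $Y_n$.
Since the Torelli map $\cM^{\cc}_2\to\cA_2$ is an isomorphism, the fiber $\Phi$ of $f$ over this point is a product with one factor $C_j$ for each marked point on a curve of genus two.
It has dimension $g-2$ and does not depend on $n$.

\begin{lem}\label{lem:immersion}
The map $\iota$ is a closed immersion of codimension $l-1$.
Its normal bundle has Euler class $e=\prod_{j=1}^{l-1}(-\psi_j^+-\psi_{j+1}^-)$, where $\psi_j^\pm$ is the cotangent class at $x_j^\pm$.
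\end{lem}
\begin{proof}
Gluing maps are finite and unramified with the stated normal bundle \cite[Ch.~XII, XIII]{ACG}, and level structures are finite \'etale over the compact type locus.
It remains to prove injectivity on points.
Every leaf of the dual tree of a stable curve $C$ of compact type has positive genus.
Hence a node of $C$ together with one of its two sides is determined by the summand of $\Hh_1(C,\Z/p^n)$ carried by that side.
For a point in the image of $\iota$, the level structure therefore determines the $l-1$ glued nodes and the order of the pieces.
This recovers the point of $W_n$.
\end{proof}

\begin{lem}\label{lem:base-classes}
Let $0\le q\le\floor{3g/2}$, and assume $q\ne1$ if $g$ is even.
For every $s\ge1$, the group $\tH^q(Y,\Z/p^s)$ has an element of order $p^s$.
\end{lem}
\begin{proof}
Write $q=\sum q_j$ with each $(g_j,q_j)$ as in Lemma~\ref{lem:Siegel}(ii).
Choose $z_j\in\tH_{q_j}(\cA_{g_j})$ mapping to $1$ under the surjection given there.
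By Pontryagin duality and the universal coefficient theorem, the reduction of this surjection modulo $p^s$ is evaluation of a class $y_j\in\tH^{q_j}(\cA_{g_j},\Z/p^s)$.
Then $y_1\times\dotsb\times y_l$ takes the value $\pm1$ on $z_1\times\dotsb\times z_l$.
\end{proof}

\subsection{Classes of degree one}
The Johnson homomorphism is a standard tool for detecting cycles obtained by pushing handles; see for example \cite{CF}.
We use it in the following form.

\begin{lem}\label{lem:Johnson}
There is an integer $N_0\ne0$ such that for all $1\le s\le n$ and all $\alpha\in\Hh^1(\Phi,\Z)$, the reduction of $N_0\alpha$ modulo $p^s$ is the restriction of a class in $\Hh^1(X_n,\Z/p^s)$.
\end{lem}
\begin{proof}
Identify $\Sigma_g$ with a smoothing of a chain formed by the $C_j$.
Then $H=\Hh_1(\Sigma_g,\Z)$ is the sum of the $H_j=\Hh_1(C_j,\Z)$, and the symplectic class is $\omega=\sum\omega_j$ with $\omega_j\in\Lambda^2H_j$.
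Put $U=\Lambda^3H/(H\wedge\omega)$.
Johnson \cite{Joh} constructed a $\Gamma_g$-equivariant homomorphism $\tau\colon\cI_g\to U$ on the Torelli group.
It kills separating twists.
It sends a bounding pair map to $\pm\alpha\wedge\omega'$, where $\alpha$ is the homology class of the two curves and $\omega'$ is the symplectic class of the handles between them.

The obstruction to extending $\tau$ to a class in $\Hh^1(\Gamma_g,U)$ lies in $\Hh^2(\Sp_{2g}(\Z),U)$.
This group is killed by $2$, since the central element $-1$ acts on $U$ by $-1$.
So $2\tau$ extends to a crossed homomorphism on $\Gamma_g$, as was shown by Morita \cite{Mor}.
Modulo $p^s$, its restriction to $\Gamma_g[p^n]$ is a homomorphism.
The group $\pi_1(X_n)$ is the quotient of $\Gamma_g[p^n]$ by the meridians of the boundary divisors, which are separating twists.
We obtain a homomorphism $\kappa\colon\pi_1(X_n)\to U/p^s$.

The group $\Hh_1(\Phi,\Z)$ has a basis of loops in which one point $x_j^\pm$ runs around a nonseparating simple closed curve $\alpha\subset C_j$ that avoids the other marked point.
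After smoothing the nodes, and up to separating twists, the monodromy of such a loop is the bounding pair map on the two boundary curves of an annulus around $\alpha$.
Its image under $\tau$ is $\pm\alpha\wedge\omega_{>j}$ for $x_j^+$ and $\pm\alpha\wedge\omega_{<j}$ for $x_j^-$, where $\omega_{>j}=\sum_{i>j}\omega_i$ and $\omega_{<j}=\sum_{i<j}\omega_i$.
Twice these values define a map $\sigma\colon\Hh_1(\Phi,\Z)\to U$, independent of $n$ and $s$, whose reduction modulo $p^s$ is induced by $\kappa$.

We claim that $\sigma$ is injective.
Suppose that
\[ \sum_{j\le k}\bigl(\alpha_j^+\wedge\omega_{>j}+\alpha_j^-\wedge\omega_{<j}\bigr)=\Bigl(\sum_{j\le l}\gamma_j\Bigr)\wedge\omega \]
in $\Lambda^3H$, where $\alpha_j^\pm,\gamma_j\in H_j$ and $\alpha_j^\pm=0$ if the point $x_j^\pm$ is absent.
Let $j\le k$.
The component in $\Lambda^3H_j$ gives $\gamma_j\wedge\omega_j=0$, so $\gamma_j=0$ because $g_j=2$.
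The components in $H_j\otimes\Lambda^2H_{j\pm1}$ then give $\alpha_j^\pm=0$.
This proves the claim.

Hence $\Hom(U,\Z)\to\Hh^1(\Phi,\Z)$ has finite cokernel.
Let $N_0$ be its order.
The required classes are the composites of $\kappa$ with elements of $\Hom(U,\Z)$.
\end{proof}

\begin{lem}\label{lem:intersection}
There is an integer $N\ne0$ such that for all $1\le s\le n$ there are $J_1,\dotsc,J_{2r}\in\Hh^1(X_n,\Z/p^s)$ with $\int_\Phi e\,J_1\dotsm J_{2r}=N$ in $\Z/p^s$.
\end{lem}
\begin{proof}
Let $\Phi'\subseteq\Phi$ be the subvariety obtained by fixing the $r$ points $x_2^-,\dotsc,x_k^-$.
The class of a point on a curve of positive genus is a product of two integral classes of degree one.
So $[\Phi']$ is a product of $2r$ classes in $\Hh^1(\Phi,\Z)$.
By Lemma~\ref{lem:Johnson}, it suffices to show that $\int_{\Phi'}e\ne0$.

We have $\Phi'=C_1\times\dotsb\times C_{l-1}$, with coordinates $x_j^+$.
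Let $h_j$ be the class of a point on the $j$-th factor.
On the space $C_j\times C_j$ of two marked points, each cotangent class is the canonical class of the corresponding factor plus the diagonal.
Thus, on $\Phi'$,
\[ \psi_1^+=2h_1,\qquad\psi_j^+=3h_j\ \text{ and }\ \psi_j^-=h_j\ \ (1<j<l),\qquad\psi_l^-=0. \]
The last factor of $e$ is a multiple of $h_{l-1}$, and $h_j^2=0$ for all $j$.
Working backwards through the factors, we see that only $\prod_j(-\psi_j^+)$ contributes.
Hence $\int_{\Phi'}e=\pm2\cdot3^{l-2}$.
\end{proof}

\section{Nonvanishing for moduli spaces of curves}\label{sect:main}

\subsection{Classes on the compact type locus}\label{subsect:Gysin}
Let $g\ge3$, keep the notation of \S~\ref{sect:chains}, and fix $s\le n$ and classes $J_1,\dotsc,J_{2r}$ as in Lemma~\ref{lem:intersection}.
For $n'\ge n$, pull back the diagram $X_n\leftarrow W_n\to Y_n$ along the finite \'etale Galois cover $\cA_g[p^{n'}]\to\cA_g[p^n]$.
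We obtain
\[ X_{n'}\xleftarrow{\ \iota\ }W'\xrightarrow{\ f\ }Y', \]
where $Y'$ is a disjoint union of copies of $Y_{n'}$.
For $0\le\nu\le2r$ and $i=q+2(l-1)+\nu$, define
\begin{align*}
\Theta&\colon\Hh^q(Y',\Z/p^s)\to\Hh^i(X_{n'},\Z/p^s),&y&\mapsto J_1\dotsm J_\nu\cdot\iota_*f^*y,\\
\Theta'&\colon\Hh^i(X_{n'},\Z/p^s)\to\Hh^q(Y',\Z/p^s),&x&\mapsto f_*\iota^*(J_{\nu+1}\dotsm J_{2r}\cdot x),
\end{align*}
where $\iota_*$ and $f_*$ are Gysin maps.
Both maps commute with pullback as $n'$ increases.
By Lemma~\ref{lem:immersion}, $\iota^*\iota_*$ is multiplication by $e$.
The class $f_*(e\cdot\iota^*(J_1\dotsm J_{2r}))$ has degree zero, and it equals $N$ by Lemma~\ref{lem:intersection} and the connectedness of $Y_n$.
The projection formula now gives
\begin{equation}\label{eq:retract}
\Theta'\circ\Theta=\pm N.
\end{equation}
We record that
\begin{equation}\label{eq:degrees}
\floor{3g/2}+2(l-1)=\ceil{5g/2}-2,\qquad\floor{3g/2}+2(l-1)+2r=\floor{7g/2}-4.
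\end{equation}

\begin{prop}\label{prop:compact-type}
Let $g\ge3$ and $0\le i\le\floor{7g/2}-4$.
For every integer $M\ne0$, there are $s\ge1$ and $x\in\tH^i(\cM^{\cc}_g,\Z/p^s)$ with $Mx\ne0$.
\end{prop}
\begin{proof}
Choose $s$ such that $p^s$ does not divide $MNN_0^{2g-4}$.

First let $i\le2g-4$.
The class of a point of $\Phi$ is a product of $2g-4$ integral classes of degree one.
By Lemma~\ref{lem:Johnson}, there are $2g-4$ classes in $\Hh^1(X_n,\Z/p^s)$ whose product has integral $N_0^{2g-4}$ over $\Phi$.
Since $\Phi$ lifts to every level, $M$ times this product is nonzero in the colimit.
Take $x$ to be the product of the first $i$ classes.

Now let $i>2g-4$, so that $i\ge2(l-1)$.
By \eqref{eq:degrees}, we can write $i=q+2(l-1)+\nu$ with $0\le q\le\floor{3g/2}$ and $0\le\nu\le2r$.
If $g$ is even, then $r\ge1$, and we can arrange that $q\ne1$.
By Lemma~\ref{lem:base-classes}, for some $n\ge s$ there is a class $y\in\Hh^q(Y_n,\Z/p^s)$ that has order $p^s$ on every $Y_{n'}$.
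Put $x=\Theta(y)$.
If $Mx$ vanished on $X_{n'}$, then $MNy$ would vanish on $Y'$ by \eqref{eq:retract}, and hence on $Y_{n'}$.
This contradicts the choice of $s$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The vanishing above the stated bounds is Theorem~\ref{thm:Reinecke}.

For (i), take $\Gamma=\Gamma_g[p]$ in Situation~\ref{sit:group}.
By \ref{F:aut}, the map $\Gamma\to\Out(\widehat\pi_g)$ factors continuously through $\cG=\widehat\Gamma$.
Proposition~\ref{prop:Mess} therefore shows that $P_g$ satisfies the hypotheses of Theorem~\ref{thm:criterion} with $d=3g-5$; for (b), note that a continuous homomorphism to a profinite group extends to the closure.
We get $\tH^i(\cM_g,\F_p)\ne0$ for $0\le i\le4g-5$.

For (ii) with $g\ge3$, combine Proposition~\ref{prop:compact-type} with Lemma~\ref{lem:devissage}.
For $g=2$ we have $\cM^{\cc}_2[p^n]=\cA_2[p^n]$.
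Lemma~\ref{lem:Siegel}(i) gives vanishing in degree $1$.
Lemma~\ref{lem:Siegel}(ii) gives nonvanishing in degrees $0$, $2$ and $3$, as in the proof of Lemma~\ref{lem:base-classes}.

Part (iii) follows from (ii) and Theorem~\ref{thm:Reinecke}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G_n$ be the kernel of $\Sp_{2g}(\Z_p)\to\Sp_{2g}(\Z/p^n)$.
For a finite complex $C$ of finite free $\F_p[[G_2]]$-modules, the numbers $\dim\Hh_i(C_{G_n})/[G_2:G_n]$ converge to the rank of $\Hh_i(C)$.
This is Harris's theorem applied to the cokernels of the differentials; see \cite[\S~2]{BLLS}.
The variety $X_2$ is the interior of a compact manifold with boundary, and we apply this to the inverse limits of the absolute and the relative chain complexes of its covers.
It follows that the limit in the theorem exists and is zero whenever $\tH^i(\cM^{\cc}_g,\F_p)=0$.
The same holds for cohomology with compact support.
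In particular, the limit is zero for $i>\floor{7g/2}-4$.

Let $t\colon X_n\to\cA_g[p^n]$ be the Torelli map, which is proper.
By \cite[Cor.~6.11]{Rei}, the complex $\mathrm{R}t_*\F_p[3g-3]$ lies in perverse degrees at most $\floor{g/2}-1$.
So does its extension by zero to the toroidal compactification.
By \cite[Ex.~3.6, Cor.~3.7]{Rei}, a compatible system of complexes on these compactifications in perverse degrees at most $a$ has no cohomology at infinite level in degrees above $a$.
Hence $\colim_n\Hh^j_c(X_n,\F_p)=0$ for $j>\floor{7g/2}-4$.
Taking $j=6g-6-i$ and using Poincar\'e duality on $X_n$, we see that the limit is zero for $i<\ceil{5g/2}-2$.

It remains to prove positivity.
For $h=1,2$, the only nonzero odd Betti number of $\cA_h[p^n]$ is the middle one, which is therefore at least $\lvert\chi(\cA_h[p^n])\rvert$.
This settles $g=2$.
For $g\ge3$, fix $s$ with $p^s\nmid N$, fix $n\ge\max(s,2)$, and take $q=\floor{3g/2}$ in \S~\ref{subsect:Gysin}.
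By \eqref{eq:degrees}, the degree $i$ runs through the asserted range as $\nu$ runs from $0$ to $2r$.
The K\"unneth formula gives
\[ \dim\Hh^q(Y',\Q)\ge\lvert\chi(Y')\rvert=[G_n:G_{n'}]\cdot\lvert\chi(Y_n)\rvert. \]
The group $N\cdot\Hh^q(Y',\Z/p^s)$ has length at least $\dim\Hh^q(Y',\Q)$, and it is a subquotient of $\Hh^i(X_{n'},\Z/p^s)$ by \eqref{eq:retract}.
The latter group has length at most $s\dim\Hh^i(X_{n'},\F_p)$.
Since $\chi(Y_n)\ne0$, the limit is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i).
The pure mapping class group $\Gamma_{g,m}$ has virtual cohomological dimension $4g-4+m$ \cite[Thm.~4.1]{Har}, which gives the vanishing.
Let $\cG_m$ be the pro-$p$ completion of $\Gamma_{g,m}[p]$, and let $P_{g,m}$ and $I_{g,m}$ be the preimages of $P_g$ and $I_g$ in $\Gamma_{g,m}[p]$.
Conditions (a) and (b) of Theorem~\ref{thm:criterion} are inherited from $P_g$.

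We check (c) by induction on $m$, starting from the unpointed case.
The kernel $E$ of $\Gamma_{g,m}[p]\to\Gamma_{g,m-1}[p]$ is the fundamental group of $\Sigma_g$ with $m-1$ punctures.
It is good of dimension $2$ if $m=1$ and of dimension $1$ otherwise.
The group $\Gamma_{g,m}[p]$ acts unipotently on $\Hh_1(E,\F_p)$, so conjugation extends to a map $\cG_m\to\Aut(\widehat E)$.
Since $\widehat E$ has trivial center, $\widehat E\to\cG_m$ is injective.
The exact sequence $\widehat E\to\widehat I_{g,m}\to\widehat I_{g,m-1}\to1$ then shows that $\widehat I_{g,m}\to\cG_m$ is injective.
By Lemma~\ref{lem:good}, $I_{g,m}$ is good of dimension $3g-4+m$.
Theorem~\ref{thm:criterion} gives nonvanishing for $0\le i\le4g-4+m$.

(ii).
The forgetful map $u\colon\cM^{\cc}_{g,m}\to\cM^{\cc}_g$ is representable and proper with fibers of dimension $m$.
The vanishing follows from Theorem~\ref{thm:Reinecke}(ii), applied to the sheaves $\mathrm{R}^ju_*\F_p$ with $j\le2m$.

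Let $K_j$ be the first Chern class of the relative dualizing sheaf of the universal curve over $\cM^{\cc}_g$, pulled back along the $j$-th marked point.
Then $u_*(K_1\dotsm K_m)=(2g-2)^m$.
For $0\le i\le\floor{7g/2}-4$, take $x$ as in Proposition~\ref{prop:compact-type} with $M=(2g-2)^m$.
By the projection formula, $u^*x\cdot K_1\dotsm K_m$ is nonzero at infinite level.
Hence so is $u^*x\cdot K_1\dotsm K_j$ for every $0\le j\le m$.
The degrees $i+2j$ fill the asserted range, and we conclude with Lemma~\ref{lem:devissage}.
\end{proof}

\end{document}
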